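\documentclass[a4paper,twoside]{article}

\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{definition}
\newtheorem{defin}{Definition}
\newtheorem{teo}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lema}{Lemma}

\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Pone}{\mathbb{P}^1_{\mathbb{C}}}
\DeclareMathOperator{\Sing}{Sing}

\title{Isolated Invariant Branches on Projective Toric Surfaces via the Maximum Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Molina-Samper: for a complex hyperbolic foliation of weak toric type on a projective toric surface, every isolated invariant branch is algebraic. After combinatorial blowing-ups, the logarithmic slope of the foliation is a holomorphic map to the projective line. In the presence of an isolated branch, the maximum principle forces this slope to depend on a single monomial, and the branch lies in a level curve of that monomial.
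\end{abstract}

\section{Introduction}
The purpose of this note is to give an elementary proof of the main result of B. Molina-Samper's paper \cite[Theorem 5]{MS1}. We obtain it in the following form:
\begin{quote}
\textbf{Theorem \ref{teo:main}.} Let $\F$ be a complex hyperbolic foliation of weak toric type on a projective toric surface. Then each isolated invariant branch of $\F$ is the germ of a projective algebraic curve, namely the closure of a translate of a one-dimensional subtorus.
\end{quote}
As in \cite{MS1}, the surface is nonsingular and is endowed with the divisor $E$ complementary to the torus. Weak toric type means that all points can be made presimple by blowing up corners of $E$; it is a variant of the toric type of M.I.T. Camacho and F. Cano \cite{CC}. Complex hyperbolic foliations are the generalized curves of C. Camacho, A. Lins Neto and P. Sad \cite{CLS}, to whom the idea of isolated branch also goes back. The theorem is the global ingredient in the construction of invariant surfaces for toric type foliations in dimension three \cite{CM}.

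The only previous proof we know is that of \cite{MS1}. It first identifies weak toric type with Newton non-degeneracy, and it moves the problem to the projective plane by factoring a toric birational map. The mixed volume theorem of Bernstein, Khovanskii and Kouchnirenko then shows that a polygon attached to the foliation has zero area. The three possible shapes of this polygon are studied separately, the last one by desingularizing a family of cusps.

None of these steps is needed here. We write the foliation as $g\,dx/x+dy/y=0$ in coordinates of the torus and make three observations:
\begin{enumerate}
\item Once all the points are presimple, $g$ has no indeterminacy (Lemma \ref{lema:regular}).
\item The function $x\,\partial g/\partial x$ is then holomorphic along the compact curves $g=c$, hence locally constant on them. If an isolated branch is based on the component $x=0$ of $E$, these curves cross $x=0$, where the function vanishes. So $g$ depends only on $y$ (Lemma \ref{lema:max}).
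\item The curve $y=\lambda$ through the base point is therefore invariant, and a residue computation shows that no other branch there is isolated (Lemma \ref{lema:axes}).
\end{enumerate}
The theorem is also stated in \cite{MS1} for Newton non-degenerate foliations. We prove that version in Subsection \ref{subsec:newton}, the only place where Newton polygons appear. No result of \cite{MS1} is assumed.

Let us indicate the origin of the ideas. The map $g$ is the logarithmic Gauss map, considered by M. Kapranov \cite{Kap} for hypersurfaces and by T. Fassarella \cite{Fas} for foliations. Our use of it is a toric counterpart of \'E. Ghys' classification of nonsingular codimension one foliations on compact complex tori \cite{Ghy}. Lemma \ref{lema:max} is an elementary instance of A. Blanchard's principle that a connected group of automorphisms permutes the connected components of the fibres of a proper map \cite{Bla}; see \cite{OW} for the toric case. Among the local statements, Lemma \ref{lema:regular} is one implication of \cite[Lemma 1]{MS1}, and Lemma \ref{lema:axes} takes the place of \cite[Lemmas 2 and 3]{MS1}. Lemma \ref{lema:newton} is the classical toric resolution argument, which is known for differential forms in any dimension \cite{MS2,Bal}. Our contribution is the global argument that joins these facts.

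\section{Local Facts on Foliated Surfaces}
In this section we fix the terminology, which is that of \cite{MS1,MS2}, and we prove two local lemmas. A general reference is \cite{CCD}.

\subsection{Basic definitions}
Let $\F$ be a singular holomorphic foliation on a nonsingular complex surface $M$, and let $E\subset M$ be a normal crossings divisor. A \emph{corner} is a point lying on two components of $E$. Locally, $\F$ is generated by a holomorphic one-form $\omega=f_1dx+f_2dy$ with coprime coefficients, whose zeros form $\Sing(\F)$. Any non-zero meromorphic multiple of $\omega$ is said to \emph{define} $\F$. The \emph{eigenvalues} at a singular point are those of the linear part of $f_2\partial_x-f_1\partial_y$. The point is a \emph{saddle-node} if exactly one of them is zero.

A point $p$ lies outside the \emph{adapted singular locus} $\Sing(\F,E)$ when $\F$ is nonsingular at $p$ and the union of $E$ with the local leaf has normal crossings. Equivalently, in suitable coordinates at $p$, the form $dx$ generates $\F$ and $E\subset(xy=0)$. A point $p$ is \emph{presimple} in each of the following two cases:
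\begin{itemize}
\item $p\notin\Sing(\F,E)$.
\item $p\in\Sing(\F)\cap E$, all the components of $E$ through $p$ are invariant, and some eigenvalue is non-zero.
\end{itemize}

Under the blowing-up $\pi$ of a point $p$, we replace $\F$ by its transform $\F'$ and $E$ by $E'=\pi^{-1}(E\cup\{p\})$. The blowing-up is \emph{combinatorial} if $p$ is a corner. We say that $\F$ is of \emph{weak toric type} if all the points become presimple after finitely many combinatorial blowing-ups.

We say that $\F$ is \emph{complex hyperbolic} if it has a reduction of singularities without saddle-nodes. In that case, no finite sequence of blowing-ups exhibits a saddle-node. Indeed, any sequence can be continued until it dominates the given reduction. Blowing up a saddle-node always leaves a saddle-node, whereas further blowing-ups of that reduction never create one.

\begin{defin}
An invariant branch $(\Gamma,p)\not\subset(E,p)$ is \emph{isolated} if, after any finite sequence of blowing-ups, including the empty one, its strict transform is based at a point of $\Sing(\F',E')$.
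\end{defin}
By definition, the strict transforms of an isolated branch are isolated.

\subsection{Logarithmically regular points}
Recall that $\Omega^1_M(\log E)$ is the rank two vector bundle with local basis $(dx,dy)$, $(dx/x,dy)$ or $(dx/x,dy/y)$, according to whether $E$ is locally empty, $(x=0)$ or $(xy=0)$.

\begin{defin}
The foliation $\F$ is \emph{logarithmically regular} at $p$ if it is defined near $p$ by a nowhere vanishing section of $\Omega^1_M(\log E)$.
\end{defin}

\begin{lema}\label{lema:regular}
If $p$ is presimple and is not a saddle-node, then $\F$ is logarithmically regular at $p$.
\end{lema}
\begin{proof}
If $p\notin\Sing(\F,E)$, choose coordinates in which $dx$ generates $\F$ and $E\subset(xy=0)$. We take $dx/x$ if $(x=0)\subset E$, and $dx$ otherwise.

If $p$ is singular, both eigenvalues are non-zero. Write $E=(x=0)$ or $E=(xy=0)$. Since $x=0$ is invariant, a generator has the form $\omega=c\,dx+xb\,dy$. The number $b(p)$ is an eigenvalue, so $b(p)\neq0$. If $E=(x=0)$, we take $\omega/x=c\,dx/x+b\,dy$. If $E=(xy=0)$, the invariance of $y=0$ says that $y$ divides $c$, and we take $\omega/(xy)=(c/y)\,dx/x+b\,dy/y$.
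\end{proof}

\subsection{Isolated branches and coordinate axes}
In the next statement the axes need not be contained in $E$.

\begin{lema}\label{lema:axes}
Let $(x,y)$ be coordinates centered at $p$ such that $E\subset(xy=0)$. Assume that $\F$ is defined by
$$
\eta=a\,\frac{dx}{x}+b\,\frac{dy}{y},
$$
where $a,b$ are holomorphic and $(a(p),b(p))\neq(0,0)$. Then any isolated invariant branch at $p$ is one of the two axes.
\end{lema}
\begin{proof}
Let $\gamma(t)=(x(t),y(t))$ parametrize an invariant branch $\Gamma$ different from the axes, and let $m,n\geq1$ be the orders of $x(t),y(t)$. We show by induction on $m+n$ that $\Gamma$ is not isolated. By symmetry, suppose that $m\leq n$. Blow up $p$. The strict transform $\Gamma'$ lies in the chart $y=xv$, where $E'\subset(xv=0)$ and $\F'$ is defined by
$$
\eta'=(a+b)(x,xv)\,\frac{dx}{x}+b(x,xv)\,\frac{dv}{v}.
$$
If $m<n$, then $\Gamma'$ passes through the origin with orders $m$ and $n-m$. The hypotheses of the lemma hold there, and the induction applies.

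If $m=n$, then $\Gamma'$ is based at $p'=(0,v_0)$ with $v_0\neq0$. By invariance $\gamma^*\eta=0$, and the residue of this form is $m(a(p)+b(p))$. Hence $a(p)+b(p)=0$ and $b(p)\neq0$. It follows that $x$ divides $(a+b)(x,xv)$. Thus $\eta'$ is holomorphic at $p'$, and it restricts to $b(p)\,dv/v$ on $x=0$. So $\F'$ is nonsingular and transverse to $E'$ at $p'$, and $p'\notin\Sing(\F',E')$.
\end{proof}

\section{Holomorphic Maps on Projective Toric Surfaces}
This section contains the global part of the argument. Let $S$ be a nonsingular projective toric surface with torus $T$, and put $E=S\setminus T$. By \emph{torus coordinates} we mean an isomorphism of algebraic groups $(x,y):T\to(\C^*)^2$. The surface is covered by charts $\C^2\supset T$, related by invertible monomial changes of coordinates. This gives the following standard facts (see \cite{Ful}):
\begin{itemize}
\item[(T1)] In any torus coordinates, $dx/x$ and $dy/y$ form a basis of $\Omega_S^1(\log E)$ at every point of $S$, and the vector field $x\partial_x$ is holomorphic on all of $S$.
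\item[(T2)] If $p\in E$ is not a corner, there are torus coordinates $(x,y)$ that identify a Zariski neighbourhood of $p$ with $\C\times\C^*$. In this chart $E=(x=0)$.
\item[(T3)] A combinatorial blowing-up of $S$ is a nonsingular projective toric surface $S'$ with the same torus, and $E'=S'\setminus T$.
\end{itemize}

\begin{lema}\label{lema:max}
Let $g:S\to\Pone$ be a holomorphic map and take a chart as in (T2). If $g(0,y)$ is not constant, then $g(x,y)=g(0,y)$ on the whole chart.
\end{lema}
\begin{proof}
By (T1), the function $h=x\,\partial g/\partial x$ is holomorphic on $S\setminus g^{-1}(\infty)$. For $c\in\C$, the fibre $g^{-1}(c)$ is a compact curve inside this open set. By the maximum principle, $h$ is constant on each of its connected components.

Choose a point $q$ on $x=0$ where $g$ is finite and $\partial g/\partial y\neq0$. Then $(x,g)$ identifies a neighbourhood of $q$ with a bidisc. Each disc $g=c$ of this bidisc is connected, lies in a fibre and meets $x=0$, where $h$ vanishes. Hence $h=0$ on the bidisc. So $g(x,y)=g(0,y)$ near $q$, and on the whole chart by analytic continuation.
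\end{proof}

\section{Algebraicity of Isolated Invariant Branches}
We now put the three lemmas together, keeping the notation $S$, $T$, $E$.

\subsection{Weak toric type foliations}

\begin{teo}\label{teo:main}
Let $\F$ be a complex hyperbolic foliation of weak toric type on a projective toric surface. Then each isolated invariant branch of $\F$ is the germ of a projective algebraic curve, namely the closure of a translate of a one-dimensional subtorus.
\end{teo}

We deduce it from the logarithmically regular case.

\begin{prop}\label{prop:regular}
Let $\F$ be logarithmically regular at every point of $S$, and let $(\Gamma,p)$ be an isolated invariant branch. Then $p\in E$, and there are torus coordinates $(x,y)$ and $\lambda\in\C^*$ such that $\Gamma\setminus\{p\}$ lies in the curve $(y=\lambda)\subset T$.
\end{prop}
\begin{proof}
We have $p\in\Sing(\F,E)$. Since $\F$ is nonsingular on $T$, the point $p$ belongs to $E$. It is not a corner, by Lemma \ref{lema:axes} and because $\Gamma\not\subset E$. Take a chart as in (T2), with $p=(0,\lambda)$. By (T1), near each point of $S$ the foliation is defined by a form
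$$
\eta=a\,\frac{dx}{x}+b\,\frac{dy}{y},
$$
where $a,b$ are holomorphic and have no common zeros. Two such forms are proportional, so the quotients $a/b$ glue to a holomorphic map $g:S\to\Pone$.

Consider $\eta$ near $p$. If $a(p)\neq0$, the holomorphic form $x\eta$ shows that $\F$ is nonsingular at $p$, with leaf $E$. This contradicts $p\in\Sing(\F,E)$, so $a(p)=0$ and $b(p)\neq0$. If $a(0,y)$ vanishes identically, then $\eta$ is holomorphic at $p$ and $\F$ is nonsingular and transverse to $E$, which gives the same contradiction. Therefore $R(y)=g(0,y)$ vanishes at $\lambda$ and is not constant.

By Lemma \ref{lema:max}, we have $g=R(y)$. In the coordinates $x$ and $w=y-\lambda$, centered at $p$, the foliation is then defined by
$$
\frac{\eta}{bw}=\frac{R(\lambda+w)}{w}\,\frac{dx}{x}+\frac{1}{\lambda+w}\,\frac{dw}{w}.
$$
Both coefficients are holomorphic and the second one is a unit. By Lemma \ref{lema:axes}, the branch $\Gamma$ is one of the axes. Since $\Gamma\not\subset E$, it is $w=0$.
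\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:main}]
Let $S'\to S$ be a composition of combinatorial blowing-ups after which all the points are presimple. None of them is a saddle-node, so the transformed foliation is logarithmically regular everywhere, by Lemma \ref{lema:regular}.

Let $(\Gamma,p)$ be an isolated invariant branch of $\F$. Its strict transform is isolated, and Proposition \ref{prop:regular} applies to it by (T3). As $S'\to S$ is an isomorphism over $T$, we get that $p\in E$ and that $\Gamma\setminus\{p\}$ lies in a translated subtorus $(y=\lambda)\simeq\C^*$. Its closure $Y\subset S$ is a projective algebraic curve containing $\Gamma$. Finally, $Y$ has no other branch at $p$: if both ends of $\C^*$ tended to $p$, the compact curve $Y$ would lie in $T\cup\{p\}$, hence in a chart $\C^2$.
\end{proof}

\begin{rem}
The proof shows that, as soon as there is an isolated branch, $\F$ is the equation with separated variables $R(y)\,dx/x+dy/y=0$, for a rational function $R$. This explains why the polygon studied in \cite{MS1} is then a segment. Note also that Proposition \ref{prop:regular} allows some saddle-nodes, as in the example $R(y)=(y-1)^2$ on $\Pone\times\Pone$.
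\end{rem}

\subsection{Newton non-degenerate foliations}\label{subsec:newton}
Here we treat the second formulation of the theorem, without appealing to the equivalence between the two hypotheses.

At a corner, write $E=(x_1x_2=0)$ and define $\F$ by $\eta=a_1dx_1/x_1+a_2dx_2/x_2$, with $a_1,a_2$ holomorphic and coprime. Expand $A=(a_1,a_2)=\sum_\sigma A_\sigma x^\sigma$, where $A_\sigma\in\C^2$. The \emph{Newton polygon} $N$ is the convex hull of $\{\sigma;\,A_\sigma\neq0\}+\mathbb{R}^2_{\geq0}$. For a compact face $L$ of $N$, put $A_L=\sum_{\sigma\in L}A_\sigma x^\sigma$. The foliation is \emph{Newton non-degenerate} if each non-presimple point is a corner at which $A_L$ has no zeros in $(\C^*)^2$, for every compact side $L$. When $L$ is a vertex, this condition is automatic.

\begin{lema}\label{lema:newton}
A complex hyperbolic Newton non-degenerate foliation on $S$ becomes logarithmically regular everywhere after finitely many combinatorial blowing-ups.
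\end{lema}
\begin{proof}
By Lemma \ref{lema:regular}, we only need to work over each of the finitely many non-presimple corners $p$. A sequence of combinatorial blowing-ups over $p$ corresponds to a subdivision of the first quadrant. Its charts are given by $x_i=u^{\alpha_i}v^{\beta_i}$, where $\alpha,\beta$ are consecutive primitive vectors of the subdivision and form a basis of $\mathbb{Z}^2$. Blowing up the origin of such a chart inserts $\alpha+\beta$. By the Euclidean algorithm, we can insert in this way the primitive inner normals of all the compact sides of $N$.

After doing so, in each chart the linear forms $\alpha$ and $\beta$ attain their minima on $N$ at a common vertex $\tau$. Hence $A'=x^{-\tau}A$ is holomorphic in $(u,v)$, and $A'(0,0)=A_\tau\neq0$. Up to exchanging $u$ and $v$, any other point of the chart over $p$ is $(0,c)$, with $c\neq0$ and $\alpha_1,\alpha_2>0$. The face $L$ on which $\alpha$ is minimal is then compact, and
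$$
A'(0,c)=c^{-\langle\beta,\tau\rangle}A_L(c^{\beta_1},c^{\beta_2})\neq0.
$$
Since $dx_1/x_1$ and $dx_2/x_2$ remain a basis of the logarithmic one-forms, $x^{-\tau}\eta$ is a logarithmic form that vanishes at no point over $p$.
\end{proof}

\begin{cor}
The conclusion of Theorem \ref{teo:main} holds for complex hyperbolic Newton non-degenerate foliations on projective toric surfaces.
\end{cor}
\begin{proof}
Replace the first paragraph of the proof of Theorem \ref{teo:main} by Lemma \ref{lema:newton}.
\end{proof}

\end{document}
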